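# Generative Social Choice: A Simpler Proof for Approximate Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Generative social choice summarizes the opinions of a population by a short slate of statements, which it finds through queries to a language model. Boehmer, Fish, and Procaccia showed that their democratic process stays approximately proportional when statements have costs and the queries are inaccurate. We give a simpler, self-contained proof for the same process, with the same bounds. The idea is to examine the query whose cost limit is determined by a coalition's share of the budget, rather than by the cost of the statement the coalition wants. The argument also shows that with $n$ agents it suffices to query $n$ cost limits, however large the budget. Finally, we relax an assumption on the budget that is implicit in the original proof, and show that it cannot be relaxed further.

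## 1 Introduction

Online deliberation platforms collect more opinions than anyone can read, so the opinions must be summarized. Fish et al. (2024) treat this task as a committee election in which every possible statement is a candidate. In their framework of *generative social choice*, a democratic process uses one type of query to generate statements and another to predict how much a participant likes a statement. When the answers are exact, their process satisfies a proportionality axiom called *balanced justified representation* (BJR).

Boehmer, Fish, and Procaccia (2025), henceforth BFP, add statement costs, a budget, and four kinds of query error: additive errors $\beta$ and $\delta$ in utilities, a factor $\gamma$ in the number of supporters, and a factor $\mu$ in cost. Their main theorem (Theorem 3.2 of the arXiv version, whose numbering we use) states that their process satisfies $(2\beta+\delta,\frac{1}{\gamma\mu})$-cBJR, an approximate version of BJR with costs.

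Their proof starts from the statement that a dissatisfied coalition wants and works out which query can detect it. It must then show, through nested floors and ceilings, that the process can afford to make this query and that the supporters can afford its answer. A separate argument shows that every agent is assigned a statement.

### 1.1 Our Contributions

We start from the coalition instead, and use what it can afford as the cost limit of the query. Both affordability conditions then hold by the choice of the limit. The whole proof consists of one short lemma (Lemma 3.1), applied once for the assignment and once for proportionality (Theorem 3.2). It uses no outside result.

The proof has two by-products.

1. *Fewer queries.* With $n$ agents and budget $B$, the guarantee holds when only the cost limits $\lfloor kB/n\rfloor$, $k=1,\dots,n$, are queried (Proposition 3.3). BFP query all $B$ limits and suggest that cost errors rule out the shorter list. Their separately proved Theorem 3.1 becomes a special case.

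2. *The range of budgets.* BFP state no condition on $n$ and $B$, but their proof uses $B\ge n$ through the hypothesis $\lfloor B/n\rfloor\in C$ of their Lemma B.2. We prove the theorem when $B\ge n$, and also when $B$ divides $n$, as in their simulations. For every other pair $(n,B)$ the statement is false, even with exact queries (Proposition 3.4). For those pairs we still prove the proportionality bound and show that fewer than $n/B$ agents are left unassigned.

### 1.2 Related Work

The closest work is that of BFP, to whom the model, the algorithm, and the theorem are due. We know of no other proof of their theorem. Section 3.2 describes what we retain from their argument.

Both proofs follow a familiar pattern: a greedy rule cannot pass over a large, cohesive, unrepresented group. Aziz et al. (2017) use this pattern for justified representation, and Fish et al. (2024) use it for BJR. Lowering an approval threshold step by step is the principle of the expanding approvals rule (Aziz and Lee, 2020, 2021). Viewing each agent as the owner of an equal share of the budget is standard in work on priceability and the Method of Equal Shares (Peters and Skowron, 2020; Peters et al., 2021). Our lemma resembles the priceability condition that bounds the unspent money of a rejected candidate's supporters.

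More recently, Kraiczy et al. (2026) and Neoh and Teh (2026) combine equal shares with descending thresholds for explicitly given candidate sets. Chooi et al. (2026) use queries to select a single statement. These works address different axioms and different forms of access to the candidates.

## 2 Model

We write $[x,y]=\{x,\dots,y\}$ and $[y]=[1,y]$. There is a set $N$ of $n$ agents, a positive integer budget $B$, and a possibly infinite universe $\mathcal U$ of statements. A statement $\alpha$ has a positive integer cost $c(\alpha)$, and every cost in $[B]$ occurs. Agent $i$ has utility $u_i(\alpha)\in[r]$ for $\alpha$. For $S\subseteq N$, let

$$\operatorname{sup}(\alpha,S,\ell)=|\{i\in S: u_i(\alpha)\ge \ell\}|.$$

A *slate* is a multiset $W$ of statements whose total cost $c(W)$ is at most $B$. We call

$$\rho=B/n$$

an agent's *share* of the budget.

### 2.1 Queries

Fix integers $\beta,\delta\ge0$ and reals $\gamma,\mu\in(0,1]$.

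A discriminative query $\mathrm{Disc}(i,\alpha)$ is *$\beta$-accurate* if its answer, a number that is at least $1$, lies within $\beta$ of $u_i(\alpha)$.

A generative query $\mathrm{Gen}(S,\ell,x)$ takes a set $S\subseteq N$, a level $\ell\in[r]$, and a cost limit $x\in[B]$. It is *$(\gamma,\delta,\mu)$-accurate* if its answer is a statement $\zeta$ with $c(\zeta)\le x$ and

$$\operatorname{sup}(\zeta,S,\ell-\delta)\ \ge\ \gamma\cdot\operatorname{sup}(\alpha,S,\ell)\qquad\text{for every }\alpha\text{ with }c(\alpha)\le\lceil\mu x\rceil. \tag{1}$$

Queries are *exact* if $\beta=\delta=0$ and $\gamma=\mu=1$. Exact queries are accurate for all values of the parameters.

### 2.2 Axiom

An assignment $\omega:N\to W$ is *balanced* if each copy of a statement $\alpha$ in $W$ receives $\lfloor c(\alpha)/\rho\rfloor$ or $\lceil c(\alpha)/\rho\rceil$ agents.

**Definition 2.1 (BFP).** A *$(b,d)$-violation* for $\omega$ consists of a coalition $T\subseteq N$, a statement $\alpha\in\mathcal U$, and a threshold $\theta\in[r]$ such that

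- (i) $|T|\ge d\,\lceil c(\alpha)/\rho\rceil$,
- (ii) $u_i(\alpha)\ge\theta$ for all $i\in T$, and
- (iii) $u_i(\omega(i))<\theta-b$ for all $i\in T$.

A slate satisfies *$(b,d)$-cBJR* if it has a balanced assignment with no $(b,d)$-violation.

**Conventions.** We have made explicit three conventions that the original theorem also needs.

- Costs are positive. Otherwise the empty coalition and a free statement would be a violation for every assignment.
- Slates are multisets, as in Fish et al. (2024), because the process may select a statement twice.
- Discriminative answers are at least $1$, which BFP use in their Lemma B.2. Raising a smaller answer to $1$ preserves its accuracy.

## 3 Algorithm and Theoretical Guarantees

Algorithm 1 is the process of BFP. Its parameters are a list $C\subseteq[B]$ of cost limits, in increasing order, and a nonempty set $f(\ell)\subseteq[r]$ for each level $\ell$.

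**Algorithm 1:** $\text{DemocraticProcess}_{C,f}(N,B,r)$

```
 1  S ← N,  W ← ∅
 2  for ℓ = r, r−1, ..., 1, as long as S ≠ ∅:
 3      j ← 1
 4      while j ≤ |C| and C[j] ≤ B − c(W):               (budget check)
 5          U ← { Gen(S, ℓ′, C[j]) : ℓ′ ∈ f(ℓ) }
 6          S_ζ ← { i ∈ S : Disc(i, ζ) ≥ ℓ }  for each ζ ∈ U
 7          α* ← a statement ζ ∈ U that maximizes |S_ζ|
 8          if |S_α*| ≥ ⌈c(α*)/ρ⌉:                       (support check)
 9              add α* to W, and remove from S the ⌈c(α*)/ρ⌉
                agents of S_α* with the largest Disc answers
10          else: j ← j + 1
11  return W
```

A *round* is one execution of Lines 5–10. It has *level* $\ell$ and *limit* $C[j]$. Every round removes an agent or increases $j$, so the process terminates, and the budget check keeps $c(W)\le B$.

For a removed agent $i$, let $\omega(i)$ be the copy of the statement that was added when $i$ was removed. Let $R_\ell$ be the set of agents not removed at any level $\ell$ or higher. In particular, $R_1$ consists of the agents that are never removed.

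### 3.1 Warm-Up

We first show that the process tries every limit that the remaining agents can afford. It moves on only when no generated statement has approvers whose shares add up to that limit.

**Lemma 3.1.** *Let $\ell\in[r]$ and $x\in C$ satisfy $x\le\rho|R_\ell|$. Then there is a round with level $\ell$ and limit $x$ in which $S\supseteq R_\ell$ and $\rho|S_\zeta|<x$ for all $\zeta\in U$.*

*Proof.* Each added statement costs at most the total share of the agents removed with it, so $B-c(W)\ge\rho|S|$ at every budget check. Level $\ell$ is executed because $R_\ell\neq\emptyset$. Throughout this level, $S\supseteq R_\ell$ and hence $B-c(W)\ge x$. The budget check therefore cannot end the level at a limit of $x$ or less, so some round with limit $x$ fails the support check. In that round, the integer $|S_{\alpha^*}|$ is less than $c(\alpha^*)/\rho$, and every $\zeta\in U$ satisfies

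$$\rho|S_\zeta|\le\rho|S_{\alpha^*}|<c(\alpha^*)\le x.\qquad\blacksquare$$

### 3.2 Approximate Queries: Guarantees

The last sentence of the following statement is the main theorem of BFP.

**Theorem 3.2.** *Let discriminative queries be $\beta$-accurate and generative queries be $(\gamma,\delta,\mu)$-accurate. Run Algorithm 1 with $C=[B]$ and $[\ell,r]\subseteq f(\ell)$ for all $\ell\in[r]$. Then*

- *(a) fewer than $n/B$ agents are never removed, and*
- *(b) however $\omega$ is extended to these agents, it has no $(2\beta+\delta,\frac1{\gamma\mu})$-violation.*

*Consequently, if $B\ge n$ or $B$ divides $n$, the returned slate satisfies $(2\beta+\delta,\frac1{\gamma\mu})$-cBJR.*

*Proof.* (a) If $\rho|R_1|\ge1$, then Lemma 3.1 with $\ell=x=1$ gives a round in which $\rho|S_\zeta|<1$. This is impossible, since at level $1$ we have $S_\zeta=S\supseteq R_1$.

(b) Suppose that $(T,\alpha,\theta)$ is a violation, so that $T\ne\emptyset$ by (i). Set

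$$\ell=\theta-\beta-\delta\qquad\text{and}\qquad x=\lfloor\gamma\rho|T|\rfloor.$$

By (iii), every $i\in T$ has $1\le u_i(\omega(i))<\ell-\beta$, so $\ell\in[r]$. An agent $i$ removed at level $\ell$ or higher has $u_i(\omega(i))\ge\ell-\beta$, so $T\subseteq R_\ell$. By (i),

$$1\le c(\alpha)\le\mu\gamma\rho|T|<\mu(x+1)\le\mu x+1, \tag{2}$$

which gives $x\ge1$ and $c(\alpha)\le\lceil\mu x\rceil$.

As $x\le\rho|R_\ell|\le B$, Lemma 3.1 applies. In the round it provides, $T\subseteq S$, and $U$ contains $\zeta=\mathrm{Gen}(S,\theta,x)$ because $\theta\in f(\ell)$. Using in turn the lemma, $\beta$-accuracy, (1), and (ii), we obtain the contradiction

$$x\ >\ \rho|S_\zeta|\ \ge\ \rho\operatorname{sup}(\zeta,S,\theta-\delta)\ \ge\ \gamma\rho\operatorname{sup}(\alpha,S,\theta)\ \ge\ \gamma\rho|T|\ \ge\ x. \tag{3}$$

For the last claim, (a) gives $R_1=\emptyset$ if $B\ge n$. It also does so if $B$ divides $n$, because then $n$ and the size of every removed group are multiples of $n/B$, and hence so is $|R_1|$. Thus $\omega$ is defined on all of $N$, and it is balanced by Line 9. $\blacksquare$

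**Differences from Boehmer et al. (2025).** We retain three things from BFP: the level $\theta-\beta-\delta$, the plan of contradicting a failed round, and the budget invariant, which the first sentence of the proof of Lemma 3.1 establishes.

The main change is the choice of round. BFP use the limit $\lfloor c(\alpha)/\mu\rfloor$. They need a rounding lemma (their Lemma B.3) to show that (1) applies to $\alpha$. They then need the estimate

$$\Big\lceil\frac1\mu\Big\lceil\frac{c(\alpha)n}{B}\Big\rceil\Big\rceil\ \ge\ \Big\lceil\frac{c(\alpha)n}{\mu B}\Big\rceil\ \ge\ \Big\lceil\frac{\lfloor c(\alpha)/\mu\rfloor\, n}{B}\Big\rceil$$

twice, once for the budget check and once for the support check. With the limit $\lfloor\gamma\rho|T|\rfloor$, both uses reduce to $\lfloor y\rfloor\le y$, and line (2) takes the place of the rounding lemma.

Two further steps disappear. We do not track the first member of $T$ to be removed, which avoids a nested proof by contradiction. We also need no second analysis of the loop for the assignment (their Lemma B.2), since part (a) is the case $\ell=x=1$ of Lemma 3.1.

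**Fewer queries.** Our limit depends on the size of the coalition and not on $c(\alpha)$ or $\mu$. The same proof therefore works for a much shorter list.

**Proposition 3.3.** *The conclusions of Theorem 3.2 hold whenever $C$ contains every positive number of the form $\lfloor kB/n\rfloor$ with $k\in[n]$, and $\min\{\ell+\beta+\delta,\,r\}\in f(\ell)$ for all $\ell\in[r]$.*

*Proof.* In (a), use $x=\lfloor\rho|R_1|\rfloor$. If $x\ge 1$, the lemma gives $\rho|R_1|\le\rho|S_\zeta|<x$, which is impossible.

In (b), let $k=\lceil\gamma|T|\rceil$ and use $x=\lfloor\rho k\rfloor$. Since $k\ge\gamma|T|$, line (2) still holds. Since $k\le|T|$, we have $x\in C$ and $x\le\rho|R_\ell|$, so the lemma applies. The only member of $f(\ell)$ that we need is $\theta=\ell+\beta+\delta\le r$. As in (3), the integer $|S_\zeta|$ is at least $\gamma|T|$, and hence at least $k$. This gives the contradiction $x>\rho|S_\zeta|\ge\rho k\ge x$. The last claim follows as before. $\blacksquare$

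Take $C$ to be exactly this list and $f(\ell)=[\ell,r]$. The process then needs no knowledge of the error parameters, and it has at most $n$ successful rounds and $rn$ failed ones. It thus makes at most $r(r+1)n$ generative queries, regardless of $B$.

When $\beta=\delta=0$, we may take $f(\ell)=\{\ell\}$, which is the variant BFP call *Fast-DemocraticProcess*. For the budgets in Theorem 3.2, it satisfies $(0,\frac1{\gamma\mu})$-cBJR. Their Theorem 3.1 is the case $\mu=1$.

### 3.3 Small Budgets: Impossibility Result

The condition on $n$ and $B$ in Theorem 3.2 excludes only pairs for which the cBJR conclusion is false.

**Proposition 3.4.** *Suppose that $B<n$ and $B$ does not divide $n$. There is an instance with exact queries on which the process of Theorem 3.2 returns a slate with no balanced assignment.*

*Proof.* Note that $B\ge2$. Let $r=2$, and let $\mathcal U$ contain one statement of each cost in $[B]$. Every agent has utility $2$ for the statement $\alpha$ of cost $B-1$ and utility $1$ for all others.

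At level $2$, the rounds with limit below $B-1$ fail. The first round with limit $B-1$ adds $\alpha$ and removes $\lceil(B-1)n/B\rceil=n-\lfloor n/B\rfloor$ agents. Only $\lfloor n/B\rfloor<\lceil n/B\rceil$ agents remain, so every later support check fails. The process returns $\{\alpha\}$, and a balanced assignment can give $\alpha$ at most $n-\lfloor n/B\rfloor<n$ agents. $\blacksquare$

## 4 Discussion

Each potential violation is ruled out by a single query, whose level comes from the coalition's utility threshold and whose cost limit comes from its size. This is why $n$ cost limits suffice even in the presence of cost errors.

Two questions remain. The first is how few generative queries can achieve the same guarantee when the error parameters are unknown. The second concerns the budgets of Proposition 3.4. For unit costs, Fish et al. (2024) obtain a balanced assignment by rounding some group sizes up and others down. It would be useful to have a similar rule for arbitrary costs that preserves the bounds of Theorem 3.2.
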